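\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qst}[thm]{Question}
\newcommand{\PS}[2]{\textsc{$#1$-Partitioned 1-in-$#2$-Sat}}
\newcommand{\Z}{\mathbb{Z}}

\title{Regular \textsc{$k$-Dimensional Matching} for all degrees, girths and connectivities:\\ A complete classification, and hardness close to the extremal girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
\PS{k}{d} is the satisfiability formulation of \textsc{$k$-Dimensional Matching} with every element in exactly $d$ tuples. Döcker, Dorn, Van Santvliet and Willger classified the case $d=3$ under planarity, linearity and 3-connectivity, and asked what happens for larger girth. We classify the problem for all $k,d\ge3$, every girth and every connectivity, with and without planarity. Without planarity, it is ASP-complete, and hence NP-complete with a \#P-complete counting version, whenever instances exist. With planarity, it is hard exactly for $(k,d)\in\{(3,3),(4,3),(3,4)\}$.

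The girth may also grow with the instance. From an arbitrary biregular graph with $N$ vertices and girth $g$, we build instances of girth at least $(1-\varepsilon)g$ that encode a formula of size $m$ on $O(mgN)$ vertices. Thus hardness persists, up to a factor $1-\varepsilon$, at whatever girth biregular graphs can be constructed. The classification also confirms a conjecture of Porschen, Schmidt, Speckenmeyer and Wotzlaw on exact satisfiability.
\end{abstract}

\section{Introduction}

An instance of \textsc{$k$-Dimensional Matching} (\textsc{$k$DM}) or of \textsc{Exact Cover by $k$-Sets} (\textsc{X$k$C}) can be read as a positive formula. The tuples or sets are the variables, the elements are the clauses, and a solution makes exactly one variable of every clause true. For \textsc{$k$DM}, the clauses fall into $k$ classes, each of which partitions the variables. If moreover every element lies in exactly $d$ tuples, we obtain \PS{k}{d}. Its incidence graphs are \emph{$(k,d)$-graphs}, that is, bipartite graphs with degree $k$ on one side and degree $d$ on the other. For $k=2$ the problem is bipartite matching, and for $d=2$ it is graph 2-coloring, so we assume $k,d\ge3$.

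Dyer and Frieze~\cite{DF} proved that \textsc{Planar 3DM} is NP-complete. Moore and Robson~\cite{MR} proved the same for \textsc{X3C} with a cubic planar incidence graph, and Cai and Fan~\cite{CF} settled the counting version of that problem. The MIT Hardness Group~\cite{MIT} showed that \textsc{Planar X$k$C} is NP-hard for $k\in\{3,4\}$ and polynomial otherwise. Porschen, Schmidt, Speckenmeyer and Wotzlaw~\cite{PSSW} conjectured that exact satisfiability is NP-complete for positive linear formulas with any fixed clause size and number of occurrences, both at least three (see also~\cite{Schuh}). A formula is \emph{linear} if its incidence graph has girth at least six.

The closest earlier work is due to Döcker, Dorn, Van Santvliet and Willger~\cite{DDSW}. For $d=3$ and all $k$, they determined the complexity under each combination of planarity, linearity and 3-connectivity. They asked for which $r\ge4$ the 3-connected instances with $k=d=3$ and girth $2r$ are hard to decide and to count~\cite[Question~9.1]{DDSW}. Hardness at large girth is known for graph coloring~\cite{EHK} and for constraint satisfaction in general~\cite{Kun}, but those reductions give neither prescribed degrees nor the exact number of solutions.

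We extend the classification of~\cite{DDSW} to the full range of all parameters. A problem is \emph{ASP-complete}~\cite{YS} if every NP search problem reduces to it in polynomial time with a polynomial-time bijection between the solutions. This implies NP-completeness, and \#P-completeness of the counting version.

\begin{thm}\label{thm:class}
Fix $k,d\ge3$, $r\ge2$ and $\kappa\ge1$, and restrict \PS{k}{d} to $\kappa$-connected instances of girth exactly $2r$.
\begin{enumerate}
\item[(a)] The problem is ASP-complete if $\kappa\le\min\{k,d\}$. Otherwise, it has no instances.
\item[(b)] Its planar restriction is ASP-complete if $r=2$, $\kappa\le3$ and $(k,d)\in\{(3,3),(4,3),(3,4)\}$. In all other cases it has no yes-instances, and unless $(k,d)=(5,3)$ it has no instances at all.
\end{enumerate}
\end{thm}

In part (b), the cases with $d=3$ are from~\cite{DDSW}. Part (a) follows from a stronger result, which turns any $(k,d)$-graph into hard instances of nearly the same girth. The graph need not be partitioned, satisfiable or symmetric.

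\begin{thm}\label{thm:transfer}
For all $k,d\ge3$ and $0<\varepsilon<1$, there are a constant $C$ and a deterministic polynomial-time algorithm with the following property. Its input is an instance $\mathcal I$ of \PS{3}{3} with $m$ variables, an integer $g\ge C$, and a $(k,d)$-graph with $N$ vertices and girth at least~$g$. Its output is a $\min\{k,d\}$-connected instance of \PS{k}{d} with at most $CmgN$ vertices and girth at least $(1-\varepsilon)g$, whose solutions are in polynomial-time bijection with those of~$\mathcal I$.

For fixed $r\ge2$, and with $C$ depending also on $r$, the output can instead be given girth exactly $2r$.
\end{thm}

Let $n_{k,d}(g)$ be the least order of a $(k,d)$-graph of girth at least $g$. This function grows exponentially, at a rate that is not known. Nevertheless, Theorem~\ref{thm:transfer} gives hardness, under non-uniform reductions, on instances whose order is at most $n_{k,d}(g)^{1+\varepsilon}$, where $g$ is their girth (Corollary~\ref{cor:growing}). No instance has order less than $n_{k,d}(g)$.

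Section~\ref{sec:girth} enforces the girth. Section~\ref{sec:conn} adds connectivity and completes the proof of Theorem~\ref{thm:transfer}. Section~\ref{sec:planar} treats planar instances, and Section~\ref{sec:link} states the consequences for matchings and exact covers.

\section{Preliminaries}

We identify a formula with its incidence graph and write the truth values as $0$ and $1$.

\begin{center}
\begin{tabularx}{\textwidth}{@{}lX@{}}
\toprule
\multicolumn{2}{c}{\PS{k}{d}}\\
\midrule
\bfseries Input: & A bipartite graph on variables and clauses, with the clauses divided into classes $1,\dots,k$, such that every clause has degree $d$ and every variable has exactly one neighbor in each class.\\
\bfseries Question: & Is there a \emph{solution}, that is, a map $\beta$ from the variables to $\{0,1\}$ whose sum on every clause is~$1$?\\
\bottomrule
\end{tabularx}
\end{center}

A \emph{fractional solution} may take values in $[0,1]$. We write $\beta(U)=\sum_{x\in U}\beta(x)$. The class of an edge is the class of its clause. An \emph{$i$-switch} of two variables exchanges their clauses of class $i$. If the two variables have the same value, the switch changes no clause sum.

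In~\cite{DDSW}, no two vertices may have the same neighborhood. We allow such pairs during a construction, but our final instances have none. Indeed, such a pair creates at least three 4-cycles, and in a plane instance two consecutive common neighbors of the pair form a cut. Each of our final instances has at most one 4-cycle, or is planar and 3-connected.

\begin{thm}[{\cite[Lemmas~3.4 and~3.5, Theorems~6.6, 7.5 and~7.8, Section~8]{DDSW}}]\label{thm:source}
For $k\in\{3,4\}$, \PS{k}{3} is ASP-complete on planar 3-connected instances. For $k=5$, it has no planar yes-instance. Moreover, \textsc{Positive 1-in-3-Sat} reduces to \PS{3}{3} with a linear increase in size.
\end{thm}

Our main tool is double counting. Related counting arguments appear in~\cite{Kra}, \cite{CF} and~\cite[Lemma~7.1]{DDSW}.

\begin{lem}\label{lem:balance}
Let $U$ be a set of variables, let $A\subseteq U$, and let $A'$ be a set of variables disjoint from $U$ with $|A'|=|A|$. Suppose that $U$ is a union of clauses of one class and $(U\setminus A)\cup A'$ is a union of clauses of another class. If $\beta$ has values in $[0,1]$ and sum $1$ on each of these clauses, then $\beta(A)=\beta(A')$. In particular, if $\beta$ is constantly $0$ or constantly $1$ on one of $A,A'$, then it has that value on both.
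\end{lem}
\begin{proof}
Both unions have sum $|U|/d$.
\end{proof}

Instances have no bridges: for any two classes, the variables form the edges of a $d$-regular bipartite multigraph on the clauses of these classes, and such a multigraph has no bridge.

A graph \emph{covers} a graph $H$ if it has a homomorphism to $H$ that is bijective on each neighborhood. Its girth is then at least that of $H$, and the distance of two vertices is at least that of their images. If the directed edges of a graph carry \emph{voltages} in an abelian group $\Gamma$, with opposite directions having opposite voltages, the \emph{lift} is the cover with vertices $(v,s)$, $s\in\Gamma$, in which an edge from $v$ to $w$ of voltage $a$ gives edges from $(v,s)$ to $(w,s+a)$.

\section{Hardness under Girth Constraints}\label{sec:girth}

In this section and the next, we fix the data of Theorem~\ref{thm:transfer}. Constants depend only on $k,d,\varepsilon$ and $r$, and $g$ is large compared with them.

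It is easy to lengthen an edge by routing it through a copy of an instance of large girth, since by Lemma~\ref{lem:balance} the copy transmits the truth value. However, the copy may have exponentially many solutions of its own. We remove them with a gadget, the \emph{ring}, in which a single true variable determines all other values.

\subsection{Gadgets}

An instance is \emph{colored} if its variables have colors $1,\dots,d$ and every clause contains one variable of each color. The \emph{standard value} of a variable is $1$ if it has color $1$, and $0$ otherwise.

\begin{lem}\label{lem:base}
In polynomial time, one can construct a connected colored instance $H$ with at most $kdN$ vertices, girth at least $g$ and diameter $O(g)$.
\end{lem}
\begin{proof}
In the given $(k,d)$-graph, number the edges at each variable by $\Z_k$ and those at each clause by $\Z_d$. Give an edge with numbers $a$ and $b$ the voltage $(a,b)\in\Z_k\times\Z_d$ in the direction of the clause. In the lift, use the $\Z_k$-coordinate of a clause as its class and the $\Z_d$-coordinate of a variable as its color. This is a colored instance. Pass to a component.

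Suppose that the diameter is at least $(k+d)(g+5)$. Every vertex is within distance two of every color and class. Near a shortest path of maximum length, we therefore find one variable of each color and one clause of each class, at pairwise distances greater than $g$. Delete them. For all $i$ and $j$, join the variable of color $j$ in the deleted clause of class $i$ to the clause of class $i$ of the deleted variable of color $j$. We obtain a smaller colored instance. The new edges form a matching. A path of old edges between two of their ends has length at least $g-2$, and at least $g-1$ if these are the ends of the same new edge. Hence the girth is still at least $g$. Pass to a component and repeat.
\end{proof}

Let $V$ be the set of variables of color $1$ in $H$, and fix $x_0\in V$. Two distinct members of $V$ \emph{face} each other if they are joined by a path of length at most $16$ whose first and last edges have class $3$. Put $R=\lceil32/\varepsilon\rceil$.

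\begin{lem}\label{lem:schedule}
One can partition $V\setminus\{x_0\}$ into possibly empty sets $W_1,\dots,W_T$ with $T=O(g)$ such that, for $S_t=\{x_0\}\cup W_1\cup\dots\cup W_t$,
\begin{enumerate}
\item[(i)] every $x\in W_t$ faces some $\pi(x)\in S_{t-1}$,
\item[(ii)] distinct members of $W_t$ have distance at least $R+32$ in $H$, and
\item[(iii)] $W_t$ is empty unless $R+1$ divides $t$.
\end{enumerate}
\end{lem}
\begin{proof}
From every $x\in V$ there is a path of length six whose clauses have classes $3,1,3$ and whose further variables have colors $2,3,1$. Its ends face each other. Now take a path of length four between two members of $V$, and append such a path at each end whose edge does not have class $3$. The ends of the extended path face each other. Thus members of $V$ at distance four in $H$ have distance at most three in the graph of facing pairs.

Along any path in $H$, the variables of color $1$ in consecutive clauses are equal or have distance four. So the graph of facing pairs is connected and has diameter $O(g)$. Take a breadth-first tree with root $x_0$ and parent map $\pi$. Since $H$ has bounded degree, each level splits greedily into a bounded number of sets satisfying (ii). List these sets level by level, with $R$ empty sets before each.
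\end{proof}

\paragraph{Core} We first give $\mathcal I$ the required degrees. Repeat its third class until there are $k$ classes. Number the clauses within each class, and for each number add the same $d-3$ new variables to the $k$ clauses with that number.

Next, add variables $v_{a,j}$ for $a\in\Z_{d-1}$ and $1\le j\le d$. Their clauses of class $1$ are $\{v_{a,1},\dots,v_{a,d-1},v_{a+1,d}\}$, and those of class $2$ are $\{v_{a,1},\dots,v_{a,d}\}$. Put $z=v_{0,1}$. In every other class, use a partition of these variables into $d$-sets that each contain exactly one $v_{a,1}$, one of the sets being
\begin{equation}\label{eq:seed}
\{z\}\cup\{v_{a,d}\mid a\in\Z_{d-1}\}.
\end{equation}
The resulting instance is the \emph{core} $J$. Its variables have no colors. Let $Y$ consist of all added variables other than the $v_{a,1}$. The solutions of $J$ that vanish on $Y$ correspond bijectively to the solutions of $\mathcal I$. Let $e_1,\dots,e_h$ be the edges of $J$ of class at least $2$, so that $h=O(m)$.

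\paragraph{Ring} Let $L=20(T+(h+1)g)$. For each $\ell\in\Z_L$, take a copy of $H$ with vertices $(v,\ell)$, called \emph{layer}~$\ell$. For every $x\in V$ with clause $c$ of class $3$, move $(x,\ell)$ from $(c,\ell)$ to $(c,\ell+1)$. This gives a cover of $H$. Put
\[
a_t=20t,\qquad b_t=20t+1,\qquad w_t=20t-10,\qquad \Lambda_t=\{w_t-8,\dots,w_t+8\}.
\]
For $x\in W_t$, take a path showing that $\pi(x)$ faces $x$, and let $P_x$ be its lift starting at $(\pi(x),w_t)$. No two consecutive edges change the layer, so $P_x$ stays in the layers of $\Lambda_t$. Its last vertex is a copy $\hat x$ of $x$.

For $S\subseteq V$, let $M(S)$ be the set of variables of color at least $2$ that share a clause of class $3$ with a member of $S$. For $t=1,\dots,T$, perform the following switches in order.
\begin{enumerate}
\item[(S1)] For $y\in M(S_{t-1})$, switch $(y,b_{t-1})$ and $(y,b_t)$, in class $1$ if $t$ is odd and in class $2$ if $t$ is even.
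\item[(S2)] For $x\in W_t$, 2-switch $(\pi(x),a_{t-1})$ and $(\pi(x),w_t)$.
\item[(S3)] For $x\in W_t$, 1-switch $\hat x$ and $(x,a_t)$.
\item[(S4)] For $x\in W_t$, 1-switch $\hat x$ and $(\pi(x),w_t)$.
\end{enumerate}
After (S4), the variable $(\pi(x),w_t)$ lies in the clause of class $1$ that originally contained $(x,a_t)$. The purpose of (S1) is to copy known values from layer $a_{t-1}$ to layer $a_t$, while (S2)--(S4) pass a known value from $\pi(x)$ to $x$.

\paragraph{Wire} Fix a variable $y_0$ of color $2$ in $H$. Delete all variables of color at least $3$ from $H$, and let $K$ be the component of $y_0$ in what remains.

Let $e=e_j$ join the variable $u$ to a clause of class $i\ge2$. Its \emph{wire} is a new copy $H_e$ of $H$, in which $y_e$ denotes the copy of $y_0$. Its \emph{supply layer} is layer $20(T+jg)$. Let $K_e$ be the copy of $K$ in $H_e$ if $u\notin Y$, and let $K_e$ be empty otherwise. Let $Y_e$ be the set of variables of $H_e$ that have color at least $2$ and lie outside $K_e$.
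\begin{enumerate}
\item[(S5)] For every wire, 1-switch each member of $Y_e$ with its copy in the supply layer.
\item[(S6)] For every wire, $i$-switch $u$ and $y_e$.
\item[(S7)] Finally, 1-switch $z$ and $(x_0,0)$.
\end{enumerate}
Call the resulting instance $G$. It has $O(mgN)$ vertices. Layer $20T+3$ takes part in no switch, and we call it the \emph{spare layer}. Every variable lies in a clause outside $J$, and every such clause contains a variable of color $3$. Therefore,
\begin{equation}\label{eq:near}
\text{every vertex of $G$ is within distance three of a variable of color $3$.}
\end{equation}

\subsection{Parsimonious Reduction}

\begin{lem}\label{lem:girth}
The girth of $G$ is at least $(1-\varepsilon)g$.
\end{lem}
\begin{proof}
Let $G^0$ consist of the ring and the wires after (S1)--(S3) and (S5), and let $G^1$ be the result of also applying (S4). Switching two copies of the same variable preserves a covering map, so $G^0$ covers $H$. Give each wire the index of its supply layer. Along an edge of $G^0$ or $G^1$, the index in $\Z_L$ changes by at most $20$.

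Each path $P_x$ is still present in $G^0$ and $G^1$. Indeed, by Lemma~\ref{lem:schedule}(ii), its only switched variables are its ends, where it uses edges of class $3$. These paths have pairwise distance at least $R$ in $G^0$. This follows from (ii) for members of the same set $W_t$, and from (iii) and the bound on index changes otherwise.

Contracting all paths $P_x$ gives the same multigraph from $G^0$ as from $G^1$, because (S4) only exchanges edges between the two ends of a path. A cycle of length $\lambda$ in $G^1$ yields a cycle of length at most $\lambda$ in this multigraph. The latter visits at most $1+\lambda/R$ contracted vertices. Expanding them in $G^0$ gives
\[
g\le \lambda+16(1+\lambda/R).
\]
For $g\ge R$, it follows that $\lambda\ge(1-\varepsilon)g$.

It remains to consider a cycle of $G$ that meets $J$. The edges of $G$ within $J$ have class $1$ and so form a forest. Hence the cycle contains a maximal path outside $J$. This path joins two distinct ends of edges removed from $G^1$ by (S6) and (S7). If they are ends of the same edge, the path and that edge form a cycle of $G^1$. Otherwise their indices have distance at least $20g$ in $\Z_L$, and the path has length at least $g$.
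\end{proof}

A \emph{weak solution} of $G$ has values in $[0,1]$ and sum $1$ on every clause, except possibly the clauses of class $1$ in the spare layer. We need this generality in Section~\ref{sec:conn}.

\begin{lem}\label{lem:ring}
A weak solution $\beta$ with $\beta(z)=1$ gives every variable of the ring its standard value.
\end{lem}
\begin{proof}
We first prove by induction that $\beta(x,a_t)=1$ for all $x\in S_t$. Let $U_t$ be the set of variables in the layers $a_t,\dots,a_T$ and in the layers of $\Lambda_{t+1},\dots,\Lambda_T$. It is a union of clauses of class $2$. Replacing $(x_0,0)$ by $z$ turns $U_0$ into a union of clauses of class $1$, so Lemma~\ref{lem:balance} settles the case $t=0$.

Let $t\ge1$. By induction and the clauses of class $3$, we have $\beta(y,b_{t-1})=0$ for $y\in M(S_{t-1})$. Apply Lemma~\ref{lem:balance}, with classes $1$ and $2$, to the variables in the layers $b_t,\dots,b_T$. The only switches between this set and its complement are those of (S1) for the index $t$. We obtain $\beta(y,b_t)=0$ for $y\in M(S_{t-1})$. The clauses of class $3$ now give $\beta(x,a_t)=1$ for $x\in S_{t-1}$.

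Next, let $U_t'$ consist of $U_t$ and the variables in the layers of $\Lambda_t$. This is a union of clauses of class $1$. It becomes a union of clauses of class $2$ when $(\pi(x),w_t)$ is replaced by $(\pi(x),a_{t-1})$ for all $x\in W_t$. Thus $\beta(\pi(x),w_t)=1$ for these $x$. Likewise, $U_t$ becomes a union of clauses of class $1$ when $(x,a_t)$ is replaced by $(\pi(x),w_t)$ for all $x\in W_t$. Thus $\beta(x,a_t)=1$ for these $x$, which completes the induction. We have also shown that all variables switched in (S1) and (S2) have their standard values.

As $S_T=V$, all variables of color $1$ in layer $a_T$ have value $1$. Suppose that this holds for some layer $\ell$. By the clauses of class $3$, all variables of other colors in layer $\ell+1$ have value $0$. A variable of color $1$ in layer $\ell+1$ either was switched in (S2), or still lies in its original clause of class $2$. Each other variable in that clause belongs to layer $\ell+1$ or was switched in (S1), and has value $0$. In both cases, the variable of color $1$ has value $1$. Going once around $\Z_L$ proves the lemma.
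\end{proof}

Let $\alpha$ be a fractional solution of $J$ that vanishes on $Y$. We extend it to an assignment $\hat\alpha$ of $G$. If $e$ is an edge at the variable $u$, the variables of $K_e$ receive $\alpha(u)$ if they have color $2$ and $1-\alpha(u)$ if they have color~$1$. All remaining variables receive their standard values. This satisfies all clauses before the switches, and each switch exchanges two variables of equal value. So $\hat\alpha$ is a fractional solution of $G$.

\begin{lem}\label{lem:solutions}
\begin{enumerate}
\item[(a)] Let $\beta$ be a $0/1$-assignment of $G$ that satisfies the clauses belonging to $J$ and the clauses of class at least $2$ in the wires. Then $\beta(u)=\beta(y_e)$ for each switch in (S6), and $\beta(z)=1$.
\item[(b)] The weak solutions with $\beta(z)=1$ are exactly the assignments $\hat\alpha$.
\item[(c)] The graph $G$ is connected.
\end{enumerate}
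In particular, the solutions of $G$ correspond bijectively to those of $\mathcal I$.
\end{lem}
\begin{proof}
(a) Let $e$ have class $i$. The variables of $H_e$ form a union of clauses of any class in $\{2,3\}\setminus\{i\}$. With $y_e$ replaced by $u$, they form a union of clauses of class $i$. Hence $\beta(u)=\beta(y_e)$. So $\beta$ satisfies all original clauses of $J$, except possibly the clause of class $1$ of $z$. For $a\ne0$, comparing the clauses of classes $1$ and $2$ of $v_{a,1}$ gives $\beta(v_{a,d})=\beta(v_{a+1,d})$. The $d-1\ge2$ variables $v_{a,d}$ therefore have a common value. By clause~\eqref{eq:seed}, this value is $0$ and $\beta(z)=1$.

(b) The equalities $\beta(u)=\beta(y_e)$ did not use integrality. By Lemma~\ref{lem:ring}, the ring has its standard values. Lemma~\ref{lem:balance}, applied to a supply layer with classes $1$ and $2$, shows that $\beta$ vanishes on $Y_e$. Thus (S5)--(S7) exchange variables of equal value, and $\beta$ restricts to fractional solutions of the original instances $J$ and $H_e$. The restriction $\alpha$ to $J$ vanishes on $Y$, since $u\in Y$ implies $y_e\in Y_e$. A clause of $H_e$ outside $K_e$ forces its variable of color $1$ to have value $1$. A clause in $K_e$ says that the values of its variables of colors $1$ and $2$ add up to $1$. Since $K$ is connected, $\beta=\hat\alpha$.

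(c) Choose $\alpha$ to be $1/3$ on the variables of $\mathcal I$. If a component of $G$ avoids $z$, change $\hat\alpha$ to the constant $1/d$ on that component. This is a fractional solution in which $z$ has value $1$. By~\eqref{eq:near}, it is nonzero on a variable of color $3$, contrary to (b).
\end{proof}

\section{Hardness under Connectivity Constraints}\label{sec:conn}

Put $\delta=\min\{k,d\}$ and $p=\delta+2$. Amit and Linial~\cite{AL} showed that large random lifts of a connected graph of minimum degree $\delta\ge3$ are $\delta$-connected. We construct a deterministic lift with only $p$ sheets that has no new solutions.

\subsection{The Lift}

An edge of $G$ is \emph{free} if it has class $1$ and its variable has color $3$. For each nonempty $K_e$, the edge of class $1$ at $y_e$ is \emph{special}. If $e$ has class $i$, choose $j\in\{2,3\}\setminus\{i\}$. The variables of colors $1,2$ and the clauses of classes $1,j$ induce a 2-regular subgraph of $H_e$. Its component at $y_e$ is a cycle $D_e$ in $K_e$. This cycle is unaffected by the switches. It contains exactly one special edge and no free edge.

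\begin{lem}\label{lem:lift}
There is a constant $\rho$ for which one can compute voltages in $\Z_p$ with the following properties. Special edges have voltage $\pm1$, and edges that are neither free nor special have voltage $0$. In the lift $\widetilde G$, each \emph{sheet} $V(G)\times\{s\}$ induces a connected graph, and every vertex is within distance $3\rho$ of every sheet.
\end{lem}
\begin{proof}
Choose a constant $\eta$ with $2^\eta\ge4p$, and put $\rho=\eta+9$. Take a maximal set of \emph{centers} at pairwise distances greater than $2\rho$. Their balls of radius $\rho$ are disjoint trees. In the ball of a center $v$, choose $4p$ vertices at depth $\eta$, and below each a vertex at depth $\eta+5$. By~\eqref{eq:near}, we find a free edge in each of these $4p$ branches. Let $E_v$ be the set of these edges. The paths from $v$ to their nearer ends contain no edge of any set $E_{v'}$.

We want subsets $F_v\subseteq E_v$ of size $p$ whose union $F$ leaves $G-F$ connected, that is, is independent in the cographic matroid of $G$. By Rado's theorem~\cite{Rado}, such subsets exist if $E_A=\bigcup_{v\in A}E_v$ has rank at least $p|A|$ for every set $A$ of centers. They can then be found by matroid intersection~\cite{Edm}.

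Let $A$ be nonempty and contract all edges outside $E_A$. The rank of $E_A$ is the cycle rank $1+\frac12\sum_w(\deg w-2)$ of the resulting connected multigraph. All degrees are at least two, since $G$ has no bridge. A vertex containing $a\ge1$ members of $A$ has degree at least $4pa$, and contributes at least $pa$. This verifies Rado's condition.

Give each special edge voltage $1$ in one direction, and all other edges outside $F$ voltage $0$. Choose the voltages on $F_v$ so that the $p$ paths in the ball that start at $v$ and end with these edges have distinct total voltages. Every lift of $v$ is then within distance $\rho$ of every sheet, and every vertex is within distance $2\rho$ of a lift of a center. Because of the cycles $D_e$, the graph $G-F$ stays connected when the special edges are deleted. So each sheet is connected.
\end{proof}

If only a lower bound on the girth is wanted, let $G^*=\widetilde G$. For girth exactly $2r$, choose a path
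\[
u_1,c_1,u_2,c_2,\dots,u_{r+1},c_{r+1}
\]
in $\widetilde G$ over the spare layer. Its variables have color at least $2$, the clauses $c_1,c_{r+1}$ have class $1$, and $c_2,\dots,c_r$ alternate between classes $2$ and $3$. Such a path exists because $d\ge3$. Obtain $G^*$ by a 1-switch of $u_1$ and $u_{r+1}$. This creates a cycle of length $2r$.

Every other cycle has length at least $(1-\varepsilon)g-2r-2$. Indeed, a shorter cycle uses a new edge. Its old edges together with the chosen path form a connected subgraph of $\widetilde G$ that is too small to contain a cycle. The switch turns this tree into a graph with exactly one cycle.

\begin{lem}\label{lem:connected}
The graph $G^*$ is $\delta$-connected.
\end{lem}
\begin{proof}
Let $Z$ be a set of fewer than $\delta$ vertices. The number of vertices within distance $3\rho$ in $\widetilde G$ of $Z$ or of the at most two removed edges is bounded by a constant $B$. We claim that every component $A$ of $G^*-Z$ has more than $B$ vertices.

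Suppose that $|A|\le B$, and note that $|A|\ge2$. As $g$ is large, the edges meeting $A$ span at most one cycle, so there are at most $|A|+\delta-1$ of them. There are also at least $\delta|A|-|E(A)|$ of them. If $A$ is a tree, this gives $(\delta-2)(|A|-1)\le0$. If $A$ has a cycle, it gives $4(\delta-2)\le(\delta-2)|A|\le\delta-1$. Both are impossible for $\delta\ge3$.

Since $p=\delta+2$, some sheet contains neither a vertex of $Z$ nor a removed edge. By the claim and Lemma~\ref{lem:lift}, every component of $G^*-Z$ contains a vertex whose shortest path in $\widetilde G$ to this sheet survives. The sheet is connected, so there is only one component.
\end{proof}

\subsection{Parsimonious Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
We have established the size, girth and connectivity of $G^*$, and all steps take polynomial time. Every solution of $G$ lifts to a solution of $G^*$, since the variables of the optional switch both have value $0$. By Lemma~\ref{lem:solutions}, it suffices to show that every solution $\beta$ of $G^*$ arises in this way.

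The clauses in Lemma~\ref{lem:solutions}(a) meet only edges of voltage $0$. So that statement applies in each sheet, and all lifts of $z$ have value $1$. Averaging $\beta$ over the $p$ lifts of each variable gives a weak solution of $G$. By Lemma~\ref{lem:solutions}(b), it has the form $\hat\alpha$. Wherever the average is $0$ or $1$, all lifts have that value. This applies to $Y$ and to all variables outside $J$ and the graphs $K_e$.

Now let $K_e$ be nonempty. In each sheet, $u$ and $y_e$ have the same value, so we may undo (S6). The preimage of $K_e$ is then connected, because $K_e$ is connected and $D_e$ has total voltage $\pm1$. Each clause in this preimage forces its variables of colors $1$ and $2$ to have opposite values. Hence all its variables of color $2$ agree, and so do those of color $1$. In particular, all lifts of $u$ agree. Thus $\beta$ is the lift of the solution~$\hat\alpha$.
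\end{proof}

\subsection{Fixed and Growing Girth}

Put $q=(k-1)(d-1)$. The switching method of Erd\H{o}s and Sachs~\cite{ES} constructs a $(k,d)$-graph of girth at least $g$ and order $\Theta(q^{g/2})$ in time $2^{O(g)}$. We recall the argument. Start with enough disjoint copies of $K_{k,d}$ that, in any $(k,d)$-graph of this order, every edge has another edge at distance at least $g$. While the girth $\lambda$ is less than $g$, take an edge $xc$ on a shortest cycle and an edge $x'c'$ at distance at least $g$ from it, and replace them by $xc'$ and $x'c$. New cycles have length at least $\min\{g,2\lambda\}$. So the number of cycles of length $\lambda$, which is $2^{O(g)}$, decreases.

\begin{proof}[Proof of Theorem~\ref{thm:class}(a)]
Apply Theorems~\ref{thm:source} and~\ref{thm:transfer} with one fixed $(k,d)$-graph of sufficiently large girth. No graph has connectivity greater than its minimum degree.
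\end{proof}

\begin{cor}\label{cor:growing}
Let $k,d\ge3$ and $\varepsilon>0$. Consider $\min\{k,d\}$-connected instances of \PS{k}{d}, and write $n$ for their order and $\gamma$ for their girth.
\begin{enumerate}
\item[(a)] The problem is ASP-complete on instances with $\gamma\ge(2-\varepsilon)\log_q n$. For $k=d=3$, it is ASP-complete on instances with $\gamma\ge(\frac43-\varepsilon)\log_2 n$.
\item[(b)] It is ASP-hard on instances with $n\le n_{k,d}(\gamma)^{1+\varepsilon}$, under polynomial-time reductions that receive polynomial-size advice depending only on the input length.
\end{enumerate}
\end{cor}
\begin{proof}
(a) Apply Theorem~\ref{thm:transfer}, with a sufficiently small error parameter, to the graphs just constructed. Choose $g$ to be a sufficiently large constant multiple of $\log m$, so that $Cmg$ is at most an arbitrarily small fixed power of $N$. For $k=d=3$, use the bipartite sextet graphs of Biggs and Hoare~\cite{BH} instead. They are indexed by the primes in certain residue classes and can be built in time polynomial in the prime. Weiss~\cite{Weiss} proved that their order and girth satisfy $\log_2N<\frac34g+\frac32$.

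(b) The function $f(g)=\log n_{k,d}(g)$ is nondecreasing. By counting the vertices in a ball and by the construction above, $c_1g\le f(g)\le c_2g$ for positive constants $c_1,c_2$. Fix an integer $s\ge4c_2/(\varepsilon c_1)$, and let $C$ be the constant of Theorem~\ref{thm:transfer} for the error $1/(2s)$. Choose a multiple $g_0\ge C$ of $s$ with $g_0=\Theta(\log m)$ and $\log(2Cmg_0)\le\varepsilon c_1g_0/2$.

Put $g_i=(1+i/s)g_0$. For some $0\le i<s$, we have $f(g_{i+1})-f(g_i)\le2c_2g_0/s$. The advice is $g_{i+1}$ together with a smallest $(k,d)$-graph of girth at least $g_{i+1}$. The output then satisfies $\gamma\ge g_i$ and
\[
\log n\le f(g_i)+2c_2g_0/s+\log(2Cmg_0)\le(1+\varepsilon)f(\gamma).\qedhere
\]
\end{proof}

For fixed girth, our reduction has linear size. Under the Exponential Time Hypothesis, \textsc{Positive 1-in-3-Sat} has no algorithm subexponential in the formula size, by the sparsification lemma~\cite{IPZ} and the usual reduction from \textsc{3-Sat}. Under this hypothesis, the hard cases of Theorem~\ref{thm:class}(a) therefore cannot be solved in time $2^{o(n)}$. For $k\ge d$, this lower bound does not extend to any girth that tends to infinity.

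\begin{pro}\label{pro:subexp}
For $k\ge d$, all solutions of an instance with $n$ variables and girth $g$ can be listed in time $2^{4n/g}n^{O(1)}$.
\end{pro}
\begin{proof}
Let $\varphi$ be a real function on the variables with sum $0$ on every clause, and fix a variable $x$. For $1\le t<g/4$, there are $k(k-1)^{t-1}(d-1)^t$ variables at distance $2t$ from $x$. By induction, their values add up to $(-1)^tk(k-1)^{t-1}\varphi(x)$. By the Cauchy--Schwarz inequality and $k\ge d$, their squares add up to at least $\varphi(x)^2$. Including $t=0$ gives $\varphi(x)^2\le(4/g)\|\varphi\|^2$. The orthogonal projection onto the space of such functions thus has diagonal entries at most $4/g$, so the space has dimension at most $4n/g$. Solve the clause equations by Gaussian elimination and try all $0/1$-values for the free variables.
\end{proof}

\section{\textsc{Planar $k$-Partitioned 1-in-$d$-Sat} for $d>3$}\label{sec:planar}

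Euler's formula leaves only one new pair of degrees.

\begin{pro}\label{pro:euler}
A planar instance with $k,d\ge3$ has girth four, and $(k,d)\in\{(3,3),(4,3),(5,3),(3,4)\}$.
\end{pro}
\begin{proof}
We may assume that the instance is connected. If it has $E$ edges, it has $(1/k+1/d)E\le2E/3$ vertices. So it has more than $E/3$ faces, and its girth is four. As it has at most $E/2$ faces, we also get $1/k+1/d>1/2$. It remains to exclude $(k,d)=(3,5)$.

With $n$ clauses, Euler's formula gives $\sum_F(|F|-4)=2n/3-8$, where $|F|$ is the length of the face $F$. Suppose that all five faces at a clause $c$ have length four. The clauses opposite to $c$ in two consecutive faces are the other two clauses of a variable of $c$. So the five opposite clauses alternate between two classes, which is impossible. Hence every clause lies on a face of length at least six. A face of length $2\ell\ge6$ contains at most $\ell$ clauses and contributes $2\ell-4\ge2\ell/3$ to the sum. The sum is thus at least $2n/3$, a contradiction.
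\end{proof}

From now on, $k=3$ and $d=4$. We use two standard operations that preserve 3-connectivity: subdividing two distinct edges and joining the new vertices~\cite{BG}, and splitting a vertex into two adjacent vertices of degree at least three~\cite{Tutte}. We also need the following.

\begin{lem}\label{lem:insert}
Let $W$ be a vertex set in a graph $G$ that induces a copy of $A-v$, where $A$ is 3-connected. Suppose that the copy of each neighbor of $v$ has a neighbor outside $W$, that three disjoint edges leave $W$, and that any two vertices outside $W$ are joined by three internally disjoint paths in $G$. Then $G$ is 3-connected.
\end{lem}
\begin{proof}
Delete two vertices. The remaining vertices outside $W$ lie in one component. If at most one deleted vertex lies in $W$, the rest of $W$ is connected and one of the three edges survives. If both lie in $W$, every other vertex of $W$ has a path to $v$ in $A$ that avoids them, and therefore reaches a vertex outside $W$.
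\end{proof}

\subsection{Gadgets}

\paragraph{Cube} The instance $Q$ has the variables $\{0,1\}^3$. For $i\in\{1,2,3\}$ and $b\in\{0,1\}$, it has the clause $C_{i,b}=\{x\mid x_i=b\}$ of class $i$. This is the graph of the rhombic dodecahedron, so it is planar and 3-connected. It has one face of length four for each edge of the cube. Its four solutions are given by the four antipodal pairs.

\paragraph{Link} A link carries a value in both directions, like the glued gadgets of~\cite[Section~7]{DDSW} and the synchronizers of~\cite{MIT}. It is built from a planar 3-connected instance $A$ with a distinguished variable $v$. Its \emph{type} is $(\mu_0,\mu_1)$, where $\mu_b$ is the number of solutions of $A$ in which $v$ has value $b$. For example, $Q$ gives type $(3,1)$.

Let $e=xc$ and $e'=x'c'$ be distinct edges on a common face of a plane instance, where $x,x'$ are variables. Subdivide them into paths $x,s,u,c$ and $x',s',u',c'$. Join $\{s,u\}$ to $\{s',u'\}$ by two edges drawn side by side in the face. If these are $su'$ and $us'$, the link is \emph{short}. Otherwise, subdivide $ss'$ by $u''$ and $uu'$ by $s''$, and add the edge $u''s''$; the link is then \emph{long} (see Figure~\ref{fig:link}). The vertices $u,u',u''$ are variables, and we call $s,s',s''$ \emph{sockets}.

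\begin{figure}[ht]
\centering
\begin{tikzpicture}[y=0.85cm,every node/.style={font=\small,inner sep=1pt,minimum size=5.5mm},
v/.style={draw,circle},c/.style={draw},s/.style={draw,rounded corners,fill=black!20}]
\node[v](x)at(0,3){$x$};\node[s](s)at(0,2){$s$};\node[v](u)at(0,1){$u$};\node[c](c)at(0,0){$c$};
\node[c](c2)at(2,3){$c'$};\node[v](u2)at(2,2){$u'$};\node[s](s2)at(2,1){$s'$};\node[v](x2)at(2,0){$x'$};
\draw(x)--(s)--(u)--(c) (x2)--(s2)--(u2)--(c2) (s)--(u2) (u)--(s2);
\begin{scope}[xshift=5cm]
\node[v](X)at(0,3){$x$};\node[s](S)at(0,2){$s$};\node[v](U)at(0,1){$u$};\node[c](C)at(0,0){$c$};
\node[v](X2)at(3,3){$x'$};\node[s](S2)at(3,2){$s'$};\node[v](U2)at(3,1){$u'$};\node[c](C2)at(3,0){$c'$};
\node[v](U3)at(1.5,2){$u''$};\node[s](S3)at(1.5,1){$s''$};
\draw(X)--(S)--(U)--(C) (X2)--(S2)--(U2)--(C2) (S)--(U3)--(S2) (U)--(S3)--(U2) (U3)--(S3);
\end{scope}
\end{tikzpicture}
\caption{A short link and a long link. Sockets are gray.}\label{fig:link}
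\end{figure}

The edges $xs,uc$ keep the class of $e$, and $x's',u'c'$ keep that of $e'$. The two new edges leaving $\{s,u\}$ receive a class $i$ different from that of $e$. The two new edges leaving $\{s',u'\}$ receive a class $i'$ different from that of $e'$. We choose $i=i'$ for a short link and $i\ne i'$ for a long link. The edges $su$, $s'u'$ and $u''s''$ receive the class missing at their ends.

Finally, replace each socket by a copy of $A-v$, attaching its three edges to the former clauses of $v$. After permuting the classes of $A$, this respects both the embedding and the classes.

\begin{lem}\label{lem:link}
Adding a link yields a plane instance and preserves 3-connectivity. Its solutions restrict to old solutions with $\beta(x)=\beta(x')$. An old solution with $\beta(x)=\beta(x')=b$ has $\mu_b^2$ extensions if the link is short, and $\mu_b^3$ if it is long.
\end{lem}
\begin{proof}
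The variables of a copy of $A-v$, together with the variable attached in class $i$, form a union of clauses of class $i$. By Lemma~\ref{lem:balance}, the three attached variables have a common value $b$, and the copy then has $\mu_b$ extensions. So $x,x',u,u'$ and $u''$ all agree, which gives the count.

With the sockets left as vertices, the link arises by subdividing two edges and joining the new vertices, two or three times. Now replace the sockets one at a time. Since $A-v$ is connected, the new graph contains a subdivision of the previous one, so Lemma~\ref{lem:insert} applies.
\end{proof}

\begin{lem}\label{lem:types}
There are links of types $(1,0)$ and $(1,1)$.
\end{lem}
\begin{proof}
We first use links of type $(3,1)$ to build an instance with one solution. In $Q$, link the edge $(100,C_{3,0})$ to $(110,C_{1,1})$, and the edge $(010,C_{1,0})$ to $(011,C_{2,1})$. Each pair consists of opposite edges of a face, so both links are short. Two variables that agree and share a clause have value $0$. Hence only the antipodal pair $\{000,111\}$ remains.

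The four sockets receive the value $0$ and have three extensions each. The other faces at the four subdivided edges belong to the cube edges
\[
\{100,000\},\quad\{110,111\},\quad\{010,000\},\quad\{011,111\}.
\]
These faces are distinct, and each contains a variable of value $1$. Each also contains a variable $y$ of the copy of $Q-v$ at its socket, namely a neighbor of $v$ in the cube. Exactly one of the three extensions gives $y$ the value $1$. In each of the four faces, link an edge at $y$ to an edge at $000$ or $111$. The new sockets receive the value $1$ and extend uniquely. We obtain a planar 3-connected instance with exactly one solution. Any variable of value $0$ in it gives type $(1,0)$.

To \emph{pin} a variable, link two of its edges with type $(1,0)$. This removes the solutions in which the variable has value $1$, and extends the others uniquely. Pinning $100$ and $010$ in $Q$ leaves the pairs $\{000,111\}$ and $\{001,110\}$. The variable $000$ then gives type $(1,1)$.
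\end{proof}

\paragraph{Clause gadget} Draw $Q$ so that the face of the cube edge $\{000,001\}$ is the outer face. Its clauses are $C_{1,0}$ and $C_{2,0}$. Let $c$ be one of them, and put $a=010$ for $C_{1,0}$ and $a=100$ for $C_{2,0}$. Split $c$ into adjacent vertices $c^-$ and $c^+$, where $c^-$ keeps the variables $000$ and $a$, and $c^+$ keeps the other two. After both splits, we have a plane 3-connected graph, the \emph{frame}. Its three \emph{ports} are the two new edges and one outer edge at $001$. All ports lie on the outer face.

For each of the two clauses $c$, take a new cube and delete one clause of the same class as $c$. Let $y_1,y_2,y_3,y_4$ be the variables of the deleted clause in cyclic order. Replace the edge $c^-c^+$ by this graph, joining $y_1,y_2$ to $c^-$ and $y_3,y_4$ to $c^+$, with $y_2,y_3$ on the outer face. The edge $y_3c^+$ takes over the role of the port. The result is a plane instance. We \emph{mark} $000$ and both copies of $y_1$ and $y_4$.

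\begin{lem}\label{lem:clause}
The clause gadget has exactly three solutions that vanish on the marked variables. On the variables of the three ports, they take the values $(1,0,0)$, $(0,1,0)$ and $(0,0,1)$.
\end{lem}
\begin{proof}
The values in a new cube add up to $2$ by an intact class, so its deleted clause is satisfied. The clauses $c^-$ and $c^+$ are therefore equivalent to the original clause $c$ together with $\beta(y_3)+\beta(y_4)=\beta(000)+\beta(a)$. If the marked variables vanish, then $\beta(y_3)=\beta(a)$ and $\beta(y_2)=1-\beta(a)$, and these values extend uniquely to the new cube. The ports thus carry $\beta(010)$, $\beta(100)$ and $\beta(001)$. Each of the three antipodal pairs avoiding $000$ contains a different one of these variables.
\end{proof}

\subsection{Parsimonious Reduction}

\begin{thm}\label{thm:planar}
\PS{3}{4} is ASP-complete on planar 3-connected instances.
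\end{thm}
\begin{proof}
Take a plane 3-connected instance $\mathcal I$ of \PS{3}{3}. Replace each clause by a clause gadget, assigning its ports to its variables in cyclic order. Replace each variable by a triangle of links of type $(1,1)$ between its three ports. Every port thus carries two links next to each other. Finally, pin the marked variables. The result is planar and has linear size. By Lemmas~\ref{lem:link} and~\ref{lem:clause}, its solutions correspond bijectively to those of $\mathcal I$.

For 3-connectivity, first consider the graph formed by the frames and the links, with the sockets left as vertices and without pins. Call a frame together with its subdivision vertices a \emph{piece}. Pieces are 2-connected, and distinct links have disjoint sets of new vertices. Delete two vertices.

\emph{Case 1: No piece contains both.} Every piece stays connected. Each link contains two disjoint paths between its pieces, so at most one link is severed. That link lies in a triangle of links, so all pieces remain in one component. Each middle vertex $u''$ or $s''$ has three otherwise disjoint paths to the pieces, and lies in that component too unless it was deleted.

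\emph{Case 2: One piece contains both.} Deleting a clause leaves $\mathcal I$ connected. So all other pieces and all middle vertices lie in one component. Every surviving subdivision vertex of the affected piece has an edge to this component. The surviving frame vertices of the piece are connected to each other, because the frame is 3-connected. Four disjoint edges join the two copies of $c^-$ and $c^+$ to subdivision vertices, and one of them survives.

This graph is therefore 3-connected. Insert the new cubes of the clause gadgets one at a time. Each step yields a graph containing a subdivision of the previous one, and the edges leaving $y_2,y_3,y_4$ are disjoint. So Lemma~\ref{lem:insert} applies. The sockets and the pins preserve 3-connectivity as in Lemma~\ref{lem:link}. Theorem~\ref{thm:source} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}(b)]
By Proposition~\ref{pro:euler}, a planar instance has girth four, minimum degree three and one of four pairs of degrees. Theorem~\ref{thm:source} covers the three pairs with $d=3$, and Theorem~\ref{thm:planar} covers $(3,4)$.
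\end{proof}

\section{Consequences for \textsc{$k$-Dimensional Matching} and \textsc{Exact Cover by $k$-Sets}}\label{sec:link}

Let \textsc{$k$DM-E$d$} and \textsc{X$k$C-E$d$} be the restrictions in which each element lies in exactly $d$ tuples or sets. As in~\cite[Section~8]{DDSW}, take the clauses of class $i$ as the $i$-th coordinate set, and represent each variable by the tuple of its clauses. The incidence graph is unchanged, and solutions are the same as perfect matchings. Forgetting the coordinates gives an instance of \textsc{X$k$C-E$d$}.

\begin{cor}
Theorem~\ref{thm:class} and Corollary~\ref{cor:growing} hold for \textsc{$k$DM-E$d$}, and their hardness statements hold for \textsc{X$k$C-E$d$}.
\end{cor}

The case $k=d=\kappa=3$ answers both parts of~\cite[Question~9.1]{DDSW}.

\begin{cor}
For every $r\ge2$, \textsc{3DM} on instances with a cubic 3-connected incidence graph of girth $2r$ is NP-complete, and its counting version is \#P-complete.
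\end{cor}

The case $r=3$ gives the conjecture of Porschen et al.~\cite{PSSW} on exact satisfiability, of which the case $d=3$ was proved in~\cite{DDSW}.

\begin{cor}
For all $k,d\ge3$, exact satisfiability is NP-complete for positive linear formulas with exactly $d$ variables per clause and exactly $k$ occurrences per variable.
\end{cor}

\section{Conclusion}

For $k,d\ge3$, no attainable combination of a fixed girth and a fixed connectivity removes the hardness of \PS{k}{d}. Planarity does, except for three pairs of degrees. For growing girth, every improved polynomial-time construction of biregular graphs improves Corollary~\ref{cor:growing}(a) through Theorem~\ref{thm:transfer}. Corollary~\ref{cor:growing}(b) needs advice only to obtain a smallest graph of a given girth.

The best running time at growing girth remains open. Proposition~\ref{pro:subexp} gives a subexponential algorithm for $k\ge d$. Its proof fails for $k<d$, where the clause equations leave linearly many free variables.

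\begin{qst}
Let $3\le k<d$. Can \PS{k}{d} be solved in time $2^{o(n)}$ on instances of order $n$ and girth $\Omega(\log n)$?
\end{qst}

\end{document}
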